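# Paying for Accuracy in Proofreading Networks with Bounded Discrimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** An enzyme can push its error below the equilibrium value by dissipating free energy. This paper determines how much dissipation a given error requires when the reaction network can be chosen freely. The only restriction on the rates is that each transition state is higher for the wrong substrate than for the right one by between $0$ and $\Delta$, in units of $k_BT$. Every network is matched or beaten by a cascade of no greater size that uses only the two extreme barrier differences. The least entropy production per correct product is an explicit function of the error $\eta$, and it grows like $\log(1/\eta)/\sinh^2(\Delta/4)$. If only unbinding rates discriminate, as in Hopfield's scheme, then two bound states are optimal for small improvements. The cost of large improvements is then a power of $1/\eta$, with exponent $1/(e^{\Delta}-1)$.

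## 1 Introduction

This paper determines the least thermodynamic cost of kinetic proofreading. Consider an enzyme that must turn one substrate into product and reject a similar one. For example, a polymerase must choose between nucleotides, and a synthetase between amino acids. The enzyme distinguishes the substrates only through a bounded free-energy difference $\Delta$. At equilibrium, it cannot reduce its error below $1/f$, where $f=e^{\Delta}$. Hopfield (1974) and Ninio (1975) showed that a driven reaction network can use the same difference more than once and so do better.

How much free energy must be spent to reach a given error? Bennett (1979) worked out this trade-off for a particular scheme. Later work either optimizes within a fixed family of schemes or gives general bounds that are not known to be tight. To my knowledge, the minimum over all networks has not been found. The difficulty is that the topology and the number of states are both free, and the steady state may be far from equilibrium.

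The main result is a formula for this minimum. When the wrong substrate is present in trace amounts, the least entropy production per correct product at error $\eta<1/f$ is

$$
\frac{4\sqrt f\,\log\frac{1}{f\eta}-4(1-f\eta)}{(\sqrt f-1)^2}.
$$

For an arbitrary concentration of the wrong substrate, it is an explicit one-dimensional integral. In all cases, each further factor $e$ of accuracy asymptotically costs $1/\sinh^2(\Delta/4)$ units of $k_BT$.

In the model, the enzyme moves among finitely many states through reversible reactions, and it releases product irreversibly. Both substrates use the same network. For the wrong substrate, each barrier is raised by an amount in $[0,\Delta]$, and the energies of the bound states are shifted arbitrarily. There is no constraint on speed.

The analysis orders the states by their *level*, a likelihood ratio that compares the two substrates. Lemma 1 writes the entropy production of each reaction as an integral over the levels that the reaction spans. The identity is exact at any distance from equilibrium. It gives Theorem 1: every network can be replaced by a cascade, in which the states lie on a line and every reaction discriminates either as much as possible or not at all. It also separates the design problem into one small convex problem per level. Solving these problems gives the formula, which is Theorem 2.

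The optimal cascade moves substrate forward through the most discriminating reaction and sends part of it back through a reaction that does not discriminate. The rejected material goes back by only one stage. In Hopfield's scheme, by contrast, it returns to solution, and the work already done on it is lost.

The last part of the paper measures this loss by considering networks in which only unbinding rates discriminate. Proposition 1 shows that Hopfield's two-state scheme is optimal among all networks to first order in the improvement of the error. Theorem 3 shows that, for large improvements, no topology in this class avoids a cost of order $\eta^{-1/(f-1)}$.

**Related literature.** This paper is related to work on optimal proofreading schemes and on general thermodynamic bounds.

Ehrenberg and Blomberg (1980) and Freter and Savageau (1980) study the cost of multi-stage schemes. Yu, Kolomeisky and Igoshin (2022) derive tight error–cost bounds for chains whose proofreading steps reset the enzyme, with cost measured in futile cycles. Chiuchiù, Mondal and Pigolotti (2023) compute Pareto fronts for specific schemes. Murugan, Huse and Leibler (2012) show that networks with partial backtracking can save much time and energy. Here the optimization runs over all networks, and the cost is the entropy production itself. The exponent in Theorem 3 is the one given by the formula of Yu et al. for long chains. What is new there is that it holds for every topology.

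Among general results, Sartori and Pigolotti (2015) relate the error to the work spent on wrong incorporations. Wong, Amir and Gunawardena (2018) obtain asymptotic relations between energy, speed and accuracy in complex networks. Owen, Gingrich and Horowitz (2020) bound infinitesimal discrimination in terms of cycle forces.

The closest recent work is the preprint *The Energetic Cost of Kinetic Discrimination* (2026). It proves, among other things, a lower bound of $k_BT$ per correct product for each factor $e$ of error reduction. It also shows that two-site networks have the best small-dissipation slope within linear response, and it leaves open whether networks outside that regime do better. Its conventions differ from those used here, where a factor $e$ can cost less than $k_BT$. I therefore make no claim about its conjecture as stated. Proposition 1 answers the corresponding question in the present model, and Theorem 2 gives the entire frontier.

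Three ideas come from elsewhere. Ordering the states of a Markov chain by a likelihood ratio and balancing flux across the resulting cuts is the method of Hellman and Cover (1970). That flux ratios depend on barriers and not on the energies of states was shown by Mallory, Kolomeisky and Igoshin (2020). Finally, the optimal network resembles the ideal cascade of isotope separation (Cohen, 1951), where the objective is the total flow through the stages.

## 2 Model

Fix $\Delta>0$, and write $f=e^{\Delta}$ and $s=\sqrt f$.

**States and reactions.** The enzyme is either free, in state $0$, or bound to one of the two substrates in one of the states $1,\dots,n$. The reversible reactions are called *channels*. They form a finite connected multigraph without loops on $\{0,\dots,n\}$. For the right substrate, a channel $e$ between $x$ and $y$ has rates $k_e(x,y)>0$ and $k_e(y,x)>0$. No detailed balance is imposed, so any cycle may be driven.

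State $x$ releases product at rate $\rho_x\ge0$, which returns the enzyme to $0$. At least one release rate is positive. It is convenient to allow $\rho_0>0$, which represents conversion in a single step.

**Discrimination.** Primes denote quantities for the wrong substrate. The following assumption is maintained throughout.

**Assumption 1.** There are numbers $\varepsilon_x\in\mathbb R$ with $\varepsilon_0=0$, and *factors* $g_e,g_x\in[1/f,1]$, such that

$$
k'_e(x,y)=g_e\,e^{\varepsilon_x}k_e(x,y),\qquad \rho'_x=g_x\,e^{\varepsilon_x}\rho_x .
$$

Thus the wrong substrate raises the energy of state $x$ by $\varepsilon_x$ and the barrier of channel $e$ by $\log(1/g_e)\in[0,\Delta]$. A channel is *slow* if $g_e=1/f$ and *fast* if $g_e=1$.

The concentration of the wrong substrate is $c$ times that of the right one, so its rates out of state $0$ are further multiplied by $c$. In the steady state, let $p_x$ and $c\,p'_x$ be the probabilities of the right and wrong copies of a bound state $x$, and put $p'_0=p_0$. Given $p_0$, each of the vectors $p$ and $p'$ is the unique solution of a linear system that does not involve $c$. Both vectors are strictly positive. We may therefore take any $c\ge0$, where $c=0$ is the trace limit.

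**Error and cost.** Write $a_e(x,y)=p_xk_e(x,y)$ and $J_x=p_x\rho_x$ for the right fluxes, and define $a'_e$ and $J'_x$ in the same way. With $J=\sum_xJ_x$, the *error* is

$$
\eta=\frac1J\sum_xJ'_x .
$$

The ratio of wrong to right product is then $c\eta$.

Let $\Phi(a,b)=(a-b)\log(a/b)\ge0$. The *dissipation* of a channel $e$ between $x$ and $y$ is its entropy production,

$$
\Phi\big(a_e(x,y),a_e(y,x)\big)+c\,\Phi\big(a'_e(x,y),a'_e(y,x)\big).
$$

The *cost* $C$ of a network is the total dissipation of its channels divided by $J$. Both $\eta$ and $C$ are ratios of fluxes, so we may normalize $J=1$.

**Levels.** The *level* of state $x$ is $h_x=e^{\varepsilon_x}p'_x/p_x$. In particular, $h_0=1$. By Assumption 1,

$$
a'_e(x,y)=g_eh_x\,a_e(x,y),\qquad J'_x=g_xh_xJ_x .
$$

The steady-state equations say that, at each bound state $x$,

$$
\begin{aligned}
\sum_{e}\big[a_e(y,x)-a_e(x,y)\big]&=J_x,\\
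\sum_{e}g_e\big[h_ya_e(y,x)-h_xa_e(x,y)\big]&=g_xh_xJ_x,
\end{aligned}\tag{1}
$$

where $e$ runs over the channels at $x$ and $y$ is the other end of $e$.

Conversely, take any connected multigraph with positive channel fluxes, nonnegative release fluxes that are not all zero, factors in $[1/f,1]$, and positive levels with $h_0=1$. If (1) holds, these data come from a network: set the rates equal to the fluxes and put $\varepsilon=0$. Then $p\equiv1$ and $p'=h$ are the steady state up to normalization. All networks below are constructed in this way.

**Discussion.** Product release is irreversible and is not charged, as in Hopfield's model. Any charge for it adds to the cost. The driving forces can be chosen freely, and there is no limit on the number of reactions per product. Restricting either can only raise the minimum.

The position of the interval $[0,\Delta]$ is a normalization. Multiplying all factors by a constant leaves the levels unchanged and multiplies all wrong fluxes by that constant. It therefore only rescales $\eta$ and $c$.

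**Benchmark: Equilibrium.** If the channels are undriven and release is very slow, all levels approach one. The error then approaches an average of the release factors $g_x$, which is at least $1/f$. The case of interest is therefore $\eta<1/f$.

## 3 The least dissipation in arbitrary networks

This section solves the design problem in two steps. The first step expresses dissipation in terms of levels and identifies an optimal topology. The second step computes the minimum.

### 3.1 Cascades

Consider a channel with factor $g$ between states $x$ and $y$, where $h_x>h_y$. Let $a$ be the right flux from $x$ to $y$, and let $b$ be the reverse flux. The channel's *currents* are the net downward fluxes of the two substrates,

$$
j=a-b,\qquad w=g(ah_x-bh_y).
$$

Call a pair $(j,w)$ *admissible* if $w>gjt$ for all $t\in[h_y,h_x]$. Define

$$
\ell(t;g,j,w)=\frac{gj^2+cw^2/t}{w-gjt}.
$$

**Lemma 1.** *The currents of a channel are admissible, and its dissipation equals*

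$$
\int_{h_y}^{h_x}\ell(t;g,j,w)\,dt .
$$

*Conversely, every admissible pair is the pair of currents of some fluxes $a,b>0$.*

The integrand depends on the channel only through its factor and its currents. Hence a channel can be cut in two at any intermediate level, with the same factor and currents on both pieces, and the dissipation does not change.

A *cascade* is a network whose states, including $0$, lie on a line, with channels only between neighbors. Each pair of neighbors is joined by at most one slow channel, at most one fast channel, and no others.

**Theorem 1.** *For every network with $n$ bound states, there is a cascade with at most $n$ bound states, the same error, and no greater cost.*

To obtain the cascade, order the states by level and cut each channel at every level it passes. A channel with an intermediate factor acts like a mixture of a slow and a fast one. Parallel channels of the same kind can then be pooled without raising the dissipation.

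### 3.2 The frontier

For $t\ge0$, let

$$
\alpha(t)=\frac{2\Big[s+ct+\sqrt{(f+ct)(1+ct)}\Big]}{(s-1)^2},
$$

and for $\eta\in(0,1/f)$, let

$$
F(\eta)=\int_{f\eta}^{1}\alpha(t)\Big(1-\frac{s\eta}{t}\Big)\frac{dt}{t}.\tag{2}
$$

**Theorem 2.** *Let $\eta\in(0,1/f)$. Every network with error $\eta$ has cost at least $F(\eta)$. There are cascades with error $\eta$ whose costs converge to $F(\eta)$.*

For $c=0$, the function $\alpha$ is constant and equal to $4s/(s-1)^2=1/\sinh^2(\Delta/4)$. Then (2) is the formula in the introduction. For example, with $f=100$, an error of $10^{-6}$ costs about $4.5\,k_BT$ per product.

For any fixed $c$, we have $\alpha(t)=\alpha(0)+O(t)$ on $[0,1]$. Therefore

$$
F(\eta)=\frac{\log(1/\eta)}{\sinh^2(\Delta/4)}+O(1)\qquad\text{as }\eta\to0 .
$$

**The proof idea.** Say that a channel *crosses* $t$ if $t$ lies strictly between the levels of its ends. Let $t\in(0,1)$ be a number that is not a level. Summing (1) over the states below $t$ gives

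$$
\sum_{e\text{ crosses }t}j_e=\sum_{x:\,h_x<t}J_x,\qquad
\sum_{e\text{ crosses }t}w_e=\sum_{x:\,h_x<t}g_xh_xJ_x .\tag{3}
$$

Suppose for a moment that all product is released from one state, with factor $1/f$. That state has level $f\eta$. At every $t\in(f\eta,1)$, the crossing channels must then carry a total right current of $1$ and a total wrong current of $\eta$. The next lemma identifies the cheapest way to do so. Let

$$
r(t)=\frac{(s+1)\,\alpha(t)}{2s\,\big(ct+s\alpha(t)\big)} .
$$

**Lemma 2.** *Let $t>0$, $g\in[1/f,1]$, $w>gjt$, and $0\le\lambda\le\alpha(t)$. Then*

$$
\ell(t;g,j,w)\ \ge\ \frac{\lambda}{t}\Big(j-\frac{sw}{t}\Big).\tag{4}
$$

*Moreover, $1/f<r(t)<1/s$. For $\lambda=\alpha(t)$, equality holds in (4) in both of the following cases:*

1. *$g=1/f$, $j>0$, and $w=r(t)\,tj$;*
2. *$g=1$, $j<0$, and $w=s\,r(t)\,tj$.*

The right side of (4) is linear in the currents and does not depend on $g$. Summing it over the crossing channels, with $\lambda=\alpha(t)$, gives the integrand in (2), whatever the topology. The two equality cases describe a slow channel that runs forward and a fast channel that runs backward. Together they can carry exactly the required currents.

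The general proof must also allow release from several states, with different factors. It does so by extending the multiplier $\lambda$ to levels below $f\eta$.

**Remark 1.** Parallel channels are not essential. Cutting one channel of each pair at an intermediate level produces a simple graph with the same error and cost.

## 4 Energetic discrimination

Call a network *energetic* if all channels at state $0$ are fast, all other channels are slow, and $g_x=1/f$ for all $x$. When $\varepsilon_x=\Delta$ for all bound states, this means that the wrong substrate unbinds $f$ times faster and all other rates agree. This is the setting of Hopfield (1974).

### 4.1 Small improvements

Write $E=\log\frac1{f\eta}$ for the improvement over equilibrium.

**Proposition 1.** *As $E\downarrow0$, we have $F(\eta)\sim\alpha(1)(1-1/s)E$. There are energetic networks with two bound states and error $\eta$ whose cost is $(1+o(1))F(\eta)$.*

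Thus no network improves on Hopfield's scheme to first order, however large or strongly driven it is. For $c=0$, the inequality $1-e^{-E}\le E$ and Theorem 2 also give $C\ge4E/(\sqrt f-1)$ for every network and every $E>0$. By Proposition 1, this constant is the best possible.

### 4.2 Large improvements

In an energetic network, a fast channel can only lead back to the free state. For large improvements, this restriction changes the order of the cost. Let $C_{\mathrm{en}}(\eta)$ be the infimum of the cost over energetic networks with error at most $\eta$, and put $\gamma=1/(f-1)$.

**Theorem 3.** *For all $\eta\in(0,1/f)$,*

$$
C_{\mathrm{en}}(\eta)\ \ge\ (f\eta)^{-\gamma}-1-\gamma(1-f\eta).
$$

*The exponent is sharp: $\log C_{\mathrm{en}}(\eta)/\log(1/\eta)\to\gamma$ as $\eta\to0$.*

To see where the exponent comes from, note that discarding a small fraction $\delta$ of the right substrate discards at most about $f\delta$ of the wrong substrate. Each factor $e$ of accuracy therefore loses a factor $e^{\gamma}$ of throughput. The proof shows that no arrangement of internal reactions avoids this loss, and that the lost throughput must be paid for in dissipation.

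## Appendix A Proofs: arbitrary networks

### A.1 Proof of Lemma 1

Put $D(t)=w-gjt$. By the definition of the currents,

$$
D(t)=g\big[a(h_x-t)+b(t-h_y)\big].
$$

Hence $D>0$ on $[h_y,h_x]$, and $D(h_y)/D(h_x)=a/b$. Since $D'=-gj$ and $w/(tD)=1/t+gj/D$, we obtain

$$
\int_{h_y}^{h_x}\frac{gj}{D(t)}\,dt=\log\frac ab,\qquad
\int_{h_y}^{h_x}\frac{w}{tD(t)}\,dt=\log\frac{ah_x}{bh_y}.
$$

Multiply the first identity by $j$ and the second by $cw$, and add. The result is $\Phi(a,b)+c\,\Phi(gah_x,gbh_y)$, which is the dissipation.

Conversely, given an admissible pair, the fluxes

$$
a=\frac{D(h_y)}{g(h_x-h_y)},\qquad b=\frac{D(h_x)}{g(h_x-h_y)}
$$

are positive and have currents $(j,w)$. ∎

### A.2 Proof of Theorem 1

Each of the following steps preserves connectedness, the equations (1), and the total release fluxes of both substrates. None raises the dissipation.

**Step 1.** Merge all states that have the same level, and delete the channels among them. Add their release fluxes, and give the merged state the average of their release factors, weighted by release flux. At a merged bound state, (1) is the sum of the original equations. The deleted channels had nonnegative dissipation. All levels are now distinct.

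**Step 2.** Replace each channel by a path through all states whose levels lie between those of its ends. Give each piece the factor and the currents of the original channel. The currents remain admissible on each piece, so Lemma 1 provides positive fluxes with the same total dissipation. The net flux into every state is unchanged. Channels now join only states with adjacent levels.

**Step 3.** For a channel with fluxes $(a,b)$ and factor $g\in(1/f,1)$, write $g=\theta/f+(1-\theta)$. Replace the channel by a slow one with fluxes $\theta(a,b)$ and a fast one with fluxes $(1-\theta)(a,b)$. The one-way fluxes of both substrates are unchanged in total. Since $\Phi$ is homogeneous of degree one, so is the dissipation.

**Step 4.** Merge parallel channels with the same factor by adding their fluxes. The function $\Phi$ is convex and homogeneous of degree one, hence subadditive. So the dissipation does not rise.

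The resulting network is a cascade. ∎

### A.3 Proof of Lemma 2

Put $v=w/t$, so that $v-gj>0$. Multiplying (4) by $t(v-gj)$ shows that it is equivalent to $Q\ge0$, where

$$
Q=g(1+\lambda)\,j^2-\lambda(1+sg)\,jv+(ct+s\lambda)\,v^2 .
$$

This quadratic form is nonnegative if

$$
\lambda^2\,\frac{(1+sg)^2}{g}\le4(1+\lambda)(ct+s\lambda).\tag{5}
$$

The function $(1+sg)^2/g=1/g+2s+fg$ is convex in $g$. It equals $(1+s)^2$ at both $g=1/f$ and $g=1$. Hence (5) follows from

$$
(s-1)^2\lambda^2-4(s+ct)\lambda-4ct\le0 .
$$

The roots of this quadratic are $\alpha(t)$ and a nonpositive number, because $(s+ct)^2+ct(s-1)^2=(f+ct)(1+ct)$. This proves (4).

Now let $\lambda=\alpha=\alpha(t)$ and $g\in\{1/f,1\}$. Then (5) is an equality, so $Q$ is a perfect square. It vanishes when

$$
\frac vj=\frac{\alpha(1+sg)}{2(ct+s\alpha)} .
$$

This ratio equals $r(t)$ for $g=1/f$ and $s\,r(t)$ for $g=1$.

Finally, $r(t)<1/s$ because $(s+1)\alpha<2s\alpha$. The inequality $r(t)>1/f$ is equivalent to $s(s-1)\alpha>2ct$, which follows from $\alpha>4ct/(s-1)^2$. These two bounds also show that $w>gjt$ holds in both equality cases. ∎

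### A.4 Proof of Theorem 2

Put $t_0=f\eta<1$ and $\alpha_0=\alpha(t_0)$, and normalize $J=1$. The definition of $\alpha$ shows that $\alpha(t)/t$ is decreasing.

**Step 1: A lower bound in terms of the releasing states.** Define

$$
\lambda(t)=\begin{cases}\alpha(t),&t_0\le t\le1,\\ \alpha_0\,t/t_0,&0<t<t_0.\end{cases}
$$

Then $0\le\lambda\le\alpha$ on $(0,1]$. Apply Lemma 1 to every channel whose ends have different levels. Discard the other channels and the parts of the integrals above $t=1$, all of which are nonnegative. By (4) and (3),

$$
C\ \ge\ \int_0^1\frac{\lambda(t)}{t}\sum_{e\text{ crosses }t}\Big(j_e-\frac{sw_e}{t}\Big)dt
\ =\ \sum_xJ_x\,\Psi(h_x,g_x),
$$

where

$$
\Psi(h,g)=\int_{\min(h,1)}^1\frac{\lambda(t)}{t}\Big(1-\frac{sgh}{t}\Big)dt .
$$

Note that $\Psi(t_0,1/f)=F(\eta)$.

**Step 2: A multiplier for the error.** Define

$$
A(h)=\int_{\min(h,1)}^1\frac{\lambda(t)}t\,dt,\qquad
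M(h)=\mu-s\int_{\min(h,1)}^1\frac{\lambda(t)}{t^2}\,dt,
$$

where the constant $\mu$ is chosen so that $M(t_0)=(f-s)\alpha_0/t_0$. Let

$$
L(h,g)=\Psi(h,g)+\mu gh=A(h)+gh\,M(h).
$$

We claim that

$$
L(h,g)\ge L(t_0,1/f)\qquad\text{for all }h>0\text{ and }g\in[1/f,1].\tag{6}
$$

First let $h\ge t_0$. The function $M$ is nondecreasing, so $M(h)>0$ and $L(h,g)\ge L(h,1/f)$. On $(t_0,1)$,

$$
\frac{\partial}{\partial h}L(h,1/f)=\frac{M(h)}f-\Big(1-\frac1s\Big)\frac{\alpha(h)}h
\ \ge\ \frac{M(t_0)}f-\Big(1-\frac1s\Big)\frac{\alpha_0}{t_0}=0 .
$$

For $h>1$, the derivative is $M(1)/f>0$. Since $L$ is continuous, (6) follows in this case.

Next let $h=yt_0$ with $y\in(0,1)$. Then

$$
A(h)=A(t_0)+\alpha_0(1-y),\qquad M(h)=\frac{\alpha_0}{t_0}\,(f-s+s\log y).
$$

Consequently,

$$
\frac{L(h,g)-L(t_0,1/f)}{\alpha_0}=\frac1s-y+gy\,(f-s+s\log y).
$$

The right side is affine in $g$, so it suffices to check the two endpoints. At $g=1/f$, it equals $(1-y+y\log y)/s\ge0$. At $g=1$, it is convex in $y$ and is minimized at $\log y=-(s-1/s)$. Its value there is $1/s-s\,e^{-(s-1/s)}$, which is nonnegative because $s-1/s\ge2\log s$. This proves (6).

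Now average (6) with the weights $J_x$, and use $\sum_xJ_xg_xh_x=\eta=t_0/f$. The terms involving $\mu$ cancel, which leaves $\sum_xJ_x\Psi(h_x,g_x)\ge F(\eta)$. By Step 1, $C\ge F(\eta)$.

**Step 3: Cascades that approach the bound.** For $t\in[t_0,1]$, put

$$
m(t)=\frac{r(t)-\eta/t}{(s-1)\,r(t)} .
$$

This function is continuous. It is strictly positive because $\eta/t\le1/f<r(t)$.

Give state $i$ the level $h_i=t_0^{\,i/n}$ for $i=0,\dots,n$. For $i\ge1$, write $r_i=r(h_i)$ and $m_i=m(h_i)$. Join $i-1$ to $i$ by the following two channels:

- a slow channel with $j=1+m_i$ and $w=r_ih_i(1+m_i)$;
- a fast channel with $j=-m_i$ and $w=-s\,r_ih_im_i$.

The fast pair is admissible because $sr_i<1$. The slow pair is admissible if $fr_i>t_0^{-1/n}$. This holds for all $i$ once $n$ is large, since $\min_{[t_0,1]}r>1/f$.

The two channels together carry right current $1$ and wrong current $\eta$. Let only state $n$ release product, with $J_n=1$ and $g_n=1/f$. Then (1) holds, and the error is $h_n/f=\eta$.

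By the equality cases of Lemma 2, the sum of the two integrands $\ell$ at $t=h_i$ equals $\alpha(h_i)(1-s\eta/h_i)/h_i$. For large $n$, the denominators of these integrands are bounded away from zero on $[h_i,h_{i-1}]$, uniformly in $i$ and $n$. The integrands therefore vary by $O(1/n)$ over each such interval. By Lemma 1, the cost differs by $O(1/n)$ from a Riemann sum for (2), and so it converges to $F(\eta)$. ∎

## Appendix B Proofs: energetic discrimination

### B.1 Proof of Proposition 1

The expansion of $F$ follows from (2), since $f\eta=e^{-E}$ and $s\eta\to1/s$.

Put $r=r(1)$ and $m=(r-\eta)/((s-1)r)$. As $E\downarrow0$, the number $m$ has a positive limit. Take two bound states with levels $h_1=1+E^2$ and $h_2=e^{-E}$. Use three channels, with currents measured from the higher level to the lower one:

- a fast channel from $1$ to $0$, with $j=-(1+m)$ and $w=-r(1+m)$;
- a slow channel from $1$ to $2$, with $j=1+m$ and $w=r(1+m)$;
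- a fast channel from $0$ to $2$, with $j=-m$ and $w=-srm$.

Since $1/f<r<1/s$, all three pairs are admissible for small $E$, and the denominators of $\ell$ stay bounded away from zero. Let state $2$ release product, with $J_2=1$ and $g_2=1/f$. Then (1) holds, the network is energetic, and its error is $\eta$.

By Lemma 1, the first channel dissipates $O(E^2)$. Each of the other two spans an interval of levels of length $(1+o(1))E$ that shrinks to the point $1$. By Lemma 2, their integrands at $t=1$ sum to $\alpha(1)(1-s\eta)$. The cost is therefore $(1+o(1))\,\alpha(1)(1-1/s)E$. ∎

### B.2 Proof of Theorem 3

Note that $f\gamma=1+\gamma$. Define $G(h)=h^{-\gamma}-1-\gamma(1-h)$ for $h\le1$, and $G(h)=0$ for $h>1$. This function is convex and nonincreasing.

**Step 1: The lower bound.** Take an energetic network, and normalize $J=1$. For a channel $e$ at state $0$, let $h_e$ be the level of its bound end. Let $B_e$ and $U_e$ be its binding and unbinding fluxes for the right substrate.

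Fix $t\in(0,1)$ that is not a level. Such a channel crosses $t$ exactly when $h_e<t$, and its currents are then $j=B_e-U_e$ and $w=B_e-U_eh_e$. All other crossing channels are slow, so they satisfy $w-jt/f>0$ by Lemma 1. Subtracting $t/f$ times the first equation in (3) from the second gives

$$
\sum_{e:\,h_e<t}\Big[U_e\Big(h_e-\frac tf\Big)-B_e\Big(1-\frac tf\Big)\Big]\ \ge\ \sum_{x:\,h_x<t}J_x\,\frac{t-h_x}{f}.\tag{7}
$$

For $h<1$, direct integration gives

$$
\begin{aligned}
\int_h^1\Big(h-\frac tf\Big)\frac{dt}{t^{2+\gamma}}&=\frac{1-h}{1+\gamma},\\
\int_h^1\Big(1-\frac tf\Big)\frac{dt}{t^{2+\gamma}}&=\frac{(1-h)\,h^{-1-\gamma}}{1+\gamma},\\
\int_h^1\frac{t-h}{f}\,\frac{dt}{t^{2+\gamma}}&=\frac{G(h)}{(1+\gamma)^2}.
\end{aligned}
$$

Multiplying (7) by $t^{-2-\gamma}$ and integrating over $(0,1)$ therefore yields

$$
\sum_{e:\,h_e<1}(1+\gamma)(1-h_e)\big(U_e-B_eh_e^{-1-\gamma}\big)\ \ge\ \sum_xJ_x\,G(h_x).\tag{8}
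$$

Suppose that a term on the left of (8) is positive. Then

$$
\log\frac{U_e}{B_e}>(1+\gamma)\log\frac1{h_e}\ge(1+\gamma)(1-h_e).
$$

Also $U_e-B_eh_e^{-1-\gamma}\le U_e-B_e$. So the term is at most $\Phi(U_e,B_e)$, and the left side of (8) is at most $C$.

If the error is at most $\eta$, then $\sum_xJ_xh_x\le f\eta$. By Jensen's inequality and the monotonicity of $G$, the right side of (8) is at least $G(f\eta)$. This proves the lower bound.

**Step 2: The exponent.** Fix $q\in(0,1)$ with $fq^3>1$. For $n\ge2$, give bound state $i$ the level $h_i=q^{\,i-3/2}$, so that $h_1>1>h_2$. Define

$$
R=\frac{fq-q^{-1}}{fq-q^{-2}}>1,\qquad
I_i=\frac{fq-1}{fq-q^{-2}}\,R^{\,n-1-i}\quad(1\le i<n),\qquad I_n=1 .
$$

Then $D_i=I_{i-1}-I_i>0$ for $2\le i\le n$. Use the following channels, with currents measured from the higher level to the lower one:

- a fast channel from $1$ to $0$, with $j=-I_1$ and $w=-h_1I_1/(fq)$;
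- for $1\le i<n$, a slow channel from $i$ to $i+1$, with $j=I_i$ and $w=h_iI_i/(fq)$;
- for $2\le i\le n$, a fast channel from $0$ to $i$, with $j=-D_i$ and $w=-qh_iD_i$.

These pairs are admissible because $h_1/(fq)<1$ and $q<1$. Let state $n$ release product, with $J_n=1$ and $g_n=1/f$.

The right currents balance at every bound state by construction, and so do the wrong currents at state $1$. After multiplication by $f/h_i$, the wrong balance at the remaining states reads

$$
q^{-2}I_{i-1}=q^{-1}I_i+fq\,D_i\quad(2\le i<n),\qquad q^{-2}I_{n-1}=1+fq\,D_n .
$$

Both equations hold by the choice of the $I_i$. We have thus constructed an energetic network with error $h_n/f$.

Let $K$ denote constants that depend only on $f$, $c$ and $q$. By Lemma 1 and the homogeneity of $\ell$ in the currents, the first channel dissipates at most $KI_1$. On the slow channel from $i$, the denominator of $\ell$ is at least $(q^{-1}-1)h_iI_i/f$, and the numerator is at most $KI_i^2$. The interval of levels has length less than $h_i$, so this channel dissipates at most $KI_i$. The fast channel to $i$ dissipates at most

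$$
(1+c)D_i\int_{h_i}^1\frac{dt}{t-qh_i}\ \le\ (1+c)D_i\log\frac1{(1-q)h_i}\ \le\ KnD_i .
$$

Since $I_i\le I_1\le KR^n$ and $\sum_iD_i<I_1$, the cost is at most $KnR^n$.

Choose the least $n\ge2$ with $h_n\le f\eta$. Then $n=\log(1/\eta)/\log(1/q)+O(1)$, and hence

$$
\limsup_{\eta\to0}\frac{\log C_{\mathrm{en}}(\eta)}{\log(1/\eta)}\le\frac{\log R}{\log(1/q)} .
$$

The right side tends to $\gamma$ as $q\uparrow1$. Step 1 gives the matching lower limit. ∎
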